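# A short proof of global well-posedness for the quadratic Schrödinger system on $\mathbb T^6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Xue and Zhang proved that the mass-resonant quadratic Schrödinger system on $\mathbb T^6$ is globally well posed below the ground state. They deduced this from Euclidean scattering by concentration compactness. We give a short proof from the same Euclidean theorem. An elementary estimate for a periodic Gaussian wave shows that an $H^1$-bounded solution that blows up has a nonzero rescaled limit with no incoming radiation. Below the ground state, Euclidean scattering excludes such a limit. The proof uses no profile decomposition, no stability theory and no decoupling.

## 1. Introduction

On $\mathbb T^6=(\mathbb R/2\pi\mathbb Z)^6$ or on $\mathbb R^6$, consider the system for $u=(u_1,u_2)$
$$i\partial_tu+Au=-F(u),\qquad A=\operatorname{diag}(\Delta,\tfrac12\Delta),\qquad F(u)=(u_2\overline{u_1},\,u_1^2).\tag{1}$$
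Set
$$M(u)=\|u\|_2^2,\qquad H(u)=\|\nabla u_1\|_2^2+\tfrac14\|\nabla u_2\|_2^2,\qquad E(u)=H(u)-\operatorname{Re}\int\overline{u_2}\,u_1^2 .$$
The ground state on $\mathbb R^6$ is $W=(Q/\sqrt2,Q)$, where $Q=(1+|x|^2/24)^{-2}$. The function $Q$ solves $-\Delta Q=Q^2$ and is the Aubin–Talenti extremal for the sharp inequality $\|f\|_3\le C_6\|\nabla f\|_2$. Hence $H(W)=3E(W)=\frac34C_6^{-6}$.

There is a constant $c_0>0$ such that
$$\|f\|_3^2\le C_6^2\big(\|\nabla f\|_2^2+c_0\|f\|_2^2\big),\qquad f\in H^1(\mathbb T^6).\tag{2}$$
This is a special case of [HV]. For a direct proof, take a smooth partition $\sum\chi_\nu^2=1$ subordinate to flat charts, as in [CW]. Then
$$\|f\|_3^2\le\sum\|\chi_\nu f\|_3^2\le C_6^2\sum\|\nabla(\chi_\nu f)\|_2^2=C_6^2\Big(\|\nabla f\|_2^2+\sum\|f\nabla\chi_\nu\|_2^2\Big).$$

We prove the main theorem of Song, Xue and Zhang [SXZ]. The space $X^1$ is recalled in Section 3.

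**Theorem 1.** *Let $c_0$ be any constant for which (2) holds. If $u_0\in H^1(\mathbb T^6;\mathbb C^2)$ satisfies*
$$E(u_0)+c_0M(u_0)<E(W),\qquad H(u_0)+c_0M(u_0)<H(W),$$
*then (1) has a unique global solution $u\in C(\mathbb R;H^1)\cap X^1_{\rm loc}(\mathbb R)$ with $u(0)=u_0$.*

### Previous work

To my knowledge, [SXZ] is the only earlier proof. It follows the method of Ionescu and Pausader [IP], with Yue's mass-corrected thresholds [Y]. It uses:

- Strichartz estimates based on decoupling [BD], and a stability theorem;
- approximation by Euclidean solutions, an extinction lemma, and nonlinear profiles;
- a profile decomposition, orthogonality of profiles, and an error estimate for their sum.

This method has been modified for the scalar equation. On $\mathbb T^3$, Chen and Wang [CW] avoid induction on energy but keep profiles and stability. Kwak [K] avoids perturbation theory by using weak limits of rescaled solutions and their weak scattering behaviour. That argument needs a nonlinear concentration theorem and iterated weak limits of sequences of solutions.

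### What is new

We follow one solution and take one limit. The key estimate, Lemma 3(b), controls the Duhamel term against a concentrating free wave using only the $L^\infty_tH^1_x$ norm of the solution. It therefore applies all the way up to a blow-up time, where space-time norms diverge. It gives the following result, which needs no threshold assumption.

**Theorem 2.** *Let $u$ solve (1) on $\mathbb T^6$ with maximal forward lifespan $[0,T)$. Suppose that $T<\infty$ and $\sup_t\|u(t)\|_{H^1}<\infty$. Then there are $t_n\to T$, $x_n$ and $N_n\to\infty$ such that*
$$v_n(s,y)=N_n^{-2}u(t_n+N_n^{-2}s,\;x_n+N_n^{-1}y)$$
*converges in $C_{\rm loc}((-\infty,0];L^2_{\rm loc}(\mathbb R^6))$ to a distributional solution $v$ of (1). The limit is bounded in $\dot H^1(\mathbb R^6)$, lies in $L^4(J\times\mathbb R^6)$ for bounded intervals $J$, and satisfies*
$$v(0)\ne0,\qquad e^{-isA}v(s)\rightharpoonup0\ \text{ in }\dot H^1\text{ as }s\to-\infty .$$

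As far as I know, Lemma 3(b) and Theorem 2 are new. The computation behind Lemma 3(b) also gives every periodic Strichartz estimate we need.

Several ideas are borrowed. Weak limits and weak scattering on tori appear in [K]. Rescaling at record times is a standard way to obtain ancient solutions; see [KNSS]. On $\mathbb R^d$, integrable dispersive decay is combined with energy bounds in [T, KV]. The resonance identity and modulation gain in Section 3 are also used in [SXZ], and we organize them by a Whitney decomposition in the spirit of [TVV].

### What is quoted

We use textbook analysis, the Euclidean Strichartz estimates, and the basic properties of $U^2$ and $V^2$ listed in Section 3. The only other input is the Euclidean theorem that [SXZ] also quotes. No result proved in [SXZ] is used.

**Theorem A** (Gao–Meng–Xu–Zheng [GMXZ, Theorem 1.5(1)]). *Let $\phi\in\dot H^1(\mathbb R^6;\mathbb C^2)$ satisfy $E(\phi)<E(W)$ and $H(\phi)<H(W)$. Then (1) has a solution $\tilde v\in C(\mathbb R;\dot H^1)\cap L^4(\mathbb R\times\mathbb R^6)$ with $\tilde v(0)=\phi$. It conserves $E$, and $e^{-isA}\tilde v(s)$ converges in $\dot H^1$ as $s\to\pm\infty$.*

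**Notation.** For dyadic $N\ge1$, the operators $P_N$, $P_{\le N}$ and $P_{>N}$ are smooth Littlewood–Paley projections with symbols in $[0,1]$. For $C\subset\mathbb Z^6$, $P_C$ is the sharp Fourier projection onto $C$. A cube of side $L$ is a translate of $\{0,\dots,L-1\}^6$. We take $\|f\|_{H^1}^2=\|f\|_2^2+\|\nabla f\|_2^2$ and $\dot H^1(\mathbb R^6)=\{f\in L^3:\nabla f\in L^2\}$.

## 2. A Gaussian wave on the torus

For an integer $N\ge1$, define
$$w_N(t,x)=N^{-3}\sum_{\xi\in\mathbb Z^6}e^{-|\xi|^2/N^2}e^{i(x\cdot\xi-t|\xi|^2)},\qquad m_N(t)=\sup_{\|f\|_{H^1}\le1}\|f\,w_N(t)\|_2 .$$
Thus $w_N$ is a free wave with $\|w_N(t)\|_2\sim1$.

**Lemma 3.** *Uniformly in $N$:*

(a) $\displaystyle\int_{-1}^1\|w_N(t)\|_\infty^r\,dt\lesssim_rN^{3r-2}$ *for $r>2/3$;*

(b) $\displaystyle\int_{RN^{-2}\le|t|\le\delta}m_N(t)\,dt\lesssim R^{-1}+\delta$ *for all $R,\delta>0$.*

*Proof.* Fix $t$. By Dirichlet's approximation theorem there are coprime integers $a,q$ with $1\le q\le2N$ and $|qt/\pi-a|\le1/(2N)$. Either $(a,q)=(0,1)$ or $0<|a|\le q|t|$. Put $\sigma=1+N^2|t-\pi a/q|$, so that $q\sigma\lesssim N$. We first show that
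$$\big\|e^{s\Delta}|w_N(t)|^2\big\|_\infty\lesssim1+q^{-6}\big(\sqrt s+\sigma/N\big)^{-6},\qquad s\ge0.\tag{3}$$

The function $|w_N(t,x)|^2$ is the product over the six coordinates of $\sum_{h\in\mathbb Z}c_he^{ihx_j}$, where
$$c_h=N^{-1}e^{-h^2/(2N^2)}\sum_{n\in\mathbb Z+h/2}e^{-2n^2/N^2-2ithn}.$$
Poisson summation gives
$$|c_h|\lesssim e^{-h^2/(2N^2)}\sum_{k\in\mathbb Z}e^{-N^2(th-\pi k)^2/2}.$$
With $\mu=(2s+N^{-2})^{1/2}$, it follows that
$$\sum_he^{-sh^2}|c_h|\lesssim\sum_{z\in\Gamma}e^{-|z|^2/2},\qquad\Gamma=\{(\mu h,\,N(th-\pi k)):h,k\in\mathbb Z\}.$$
The planar lattice $\Gamma$ has covolume $\pi\mu N$. It contains the primitive vector $z_0=(\mu q,N(tq-\pi a))$, and
$$q(\sqrt s+\sigma/N)\lesssim|z_0|\le4\mu N.$$
So $\Gamma$ lies on lines parallel to $z_0$ that are $\pi\mu N/|z_0|\ge\pi/4$ apart. On each line its points are $|z_0|$ apart. The Gaussian sum is therefore $O(1+|z_0|^{-1})$. Taking sixth powers proves (3).

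(a) At $s=0$, (3) gives Weyl's bound $\|w_N(t)\|_\infty\lesssim(N/(q\sigma))^3$. Summing over the possible pairs $(a,q)$, we get
$$\int_{-1}^1\|w_N\|_\infty^r\,dt\lesssim\sum_{q\ge1}\sum_{|a|\le q}\Big(\frac Nq\Big)^{3r}\int_{\mathbb R}\frac{dt}{(1+N^2|t|)^{3r}}\lesssim_r N^{3r-2}.$$

(b) Let
$$\Phi=(1-\Delta)^{-1}|w_N(t)|^2=\int_0^\infty e^{-s}e^{s\Delta}|w_N(t)|^2\,ds.$$
This function is smooth and positive, and (3) gives $\Phi\lesssim1+N^4q^{-6}\sigma^{-4}$. Integration by parts gives the classical ground-state identity
$$\int\frac{|w_N(t)|^2}{\Phi}|f|^2=\int\frac{(1-\Delta)\Phi}{\Phi}|f|^2=\|f\|_{H^1}^2-\int\Big|\nabla f-f\frac{\nabla\Phi}{\Phi}\Big|^2 .$$
Hence
$$m_N(t)\le\|\Phi\|_\infty^{1/2}\lesssim1+N^2q^{-3}\sigma^{-2}.\tag{4}$$
Integrate over $RN^{-2}\le|t|\le\delta$. The constant term contributes $O(\delta)$, and the pair $(0,1)$ contributes $O(1/R)$. The other pairs contribute $\lesssim\sum_{q\ge1}\sum_{0<|a|\le q\delta}q^{-3}\lesssim\delta$. ∎

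The power $q^{-3}$ in (4) matters. Combining $m_N\lesssim\|w_N\|_6$ with Weyl's bound gives only $q^{-2}$, for which the last sum diverges.

Part (a) yields Strichartz estimates in a range due to Bourgain [B].

**Corollary 4.** *Let $10/3<p<\infty$, $\kappa\in\{1,\frac12\}$ and $|I|\le1$. For every cube $C$ of side $L$,*
$$\|e^{i\kappa t\Delta}P_C\phi\|_{L^p(I\times\mathbb T^6)}\lesssim_pL^{3-8/p}\|\phi\|_2 .$$

*Proof.* By rescaling time and applying a Galilean transformation, we may assume that $\kappa=1$ and $0\in C$. It then suffices to bound the operator $S\phi=e^{(it+L^{-2}/2)\Delta}\phi$. Up to a constant, $SS^*$ is space-time convolution with $L^3w_L$. At a fixed time, interpolation bounds the $L^{p'}\to L^p$ norm of this convolution by a constant times $(L^3\|w_L(t)\|_\infty)^{1-2/p}$. Young's inequality in time and Lemma 3(a), with $r=(p-2)/2$, give
$$\|SS^*\|_{L^{p'}\to L^p}\lesssim(L^{6r-2})^{2/p}=L^{2(3-8/p)}.\qquad∎$$

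## 3. Local theory

### Function spaces

Let $U^2$ and $V^2$ be the usual atomic and right-continuous $2$-variation spaces [HHK, HTT]. For a scalar function with dispersion coefficient $\kappa$, set
$$\|f\|_{X^s}^2=\sum_{\xi\in\mathbb Z^6}\langle\xi\rangle^{2s}\big\|e^{i\kappa t|\xi|^2}\hat f(t,\xi)\big\|_{U^2}^2 .$$
Define $Y^s$ in the same way with $V^2$. For pairs, use $\kappa=1$ in the first component and $\kappa=\frac12$ in the second.

For a compact interval $I=[t_0,t_1]$, the Banach space $X^1(I)$ consists of the restrictions that lie in $C(I;H^1)$, with the restriction norm. Write $\mathcal Ig(t)=\int_{t_0}^te^{i(t-s)A}g(s)\,ds$. A *solution* is a function that lies in $X^1(I)$ and satisfies $u=e^{i(t-t_0)A}u(t_0)+i\mathcal IF(u)$ on each compact subinterval $I$ of its domain. The integral makes sense because $F(u)\in C(I;L^{3/2})\subset C(I;H^{-1})$.

We use four standard facts from [HHK, §2] and [HTT, §2].

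- **(F1)** $X^s\hookrightarrow Y^s\hookrightarrow L^\infty H^s$, and $\|f\|_{Y^s}$ controls the $2$-variation of $e^{-i\kappa t\Delta}f(t)$ in $H^s$. Time cutoffs $1_{[a,b)}$ are uniformly bounded on $Y^s$ and do not increase the $X^s$ norm. In particular, the $X^1(I)$ norm is subadditive over adjacent intervals.
- **(F2)** $\|e^{i(t-t_0)A}\phi\|_{X^1(I)}\le\|\phi\|_{H^1}$. For $g\in L^1(I;H^1)$,
$$\|\mathcal Ig\|_{X^1(I)}\lesssim\sup_{\|h\|_{Y^{-1}}\le1}\Big|\int_I\langle g,h\rangle\,dt\Big|\lesssim\|g\|_{L^1H^1}.$$
- **(F3)** For $2<p<\infty$, space-time $L^p$ bounds for free waves with $L^2$ data extend to $Y^0$.
- **(F4)** The part of $f$ with space-time frequencies $\big|\tau+\kappa|\xi|^2\big|\ge b$ has $L^2_{t,x}$ norm $\lesssim b^{-1/2}\|f\|_{Y^0}$.

By (F3), Corollary 4 and Bernstein's inequality, for $|I|\le1$ and a cube $C$ of side $L$,
$$\|P_Cf\|_{L^p(I\times\mathbb T^6)}\lesssim_p L^{3-8/p}\|P_Cf\|_{Y^0},\qquad10/3<p\le\infty .\tag{5}$$
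The case $p=4$ and the Littlewood–Paley inequality give
$$\|u\|_{L^4(I\times\mathbb T^6)}\lesssim\|u\|_{X^1(I)}.\tag{6}$$
We measure concentration by $\|f\|_Z=\sup_{t\in I}\sup_N\|P_Nf(t)\|_3$. By Sobolev embedding, $\|f\|_Z\lesssim\|f\|_{Y^1}$.

### The nonlinear estimate

**Proposition 5.** *Let $f_1,f_2,f_3$ have dispersion coefficients $(\kappa_1,\kappa_2,\kappa_3)=(1,1,\frac12)$. Suppose they have finitely many spatial Fourier modes and vanish outside a time interval $I$ with $|I|\le1$. For every permutation $(j,k,l)$ of $(1,2,3)$,*
$$\Big|\iint f_1f_2\overline{f_3}\,dx\,dt\Big|\lesssim\|f_j\|_Z^{1/15}\|f_j\|_{Y^1}^{14/15}\|f_k\|_{Y^1}\|f_l\|_{Y^{-1}} .$$

*Proof.* **Step 1: decomposition.** A *box* is a dyadic cube $C_1\times C_2\subset\mathbb Z^6\times\mathbb Z^6$ of side $L\ge1$. Put
$$C_3=C_1+C_2,\qquad C_4=C_1-C_2,\qquad d_\nu=\operatorname{dist}(0,C_\nu),\qquad n_\nu=1+d_\nu.$$
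Call the box admissible if $L=1$ or if all four $d_\nu$ are at least $100L$. The maximal admissible boxes partition $\mathbb Z^{12}$. Our integral is the sum over these boxes of $\iint g_1g_2\overline{g_3}$, where $g_\nu=P_{C_\nu}f_\nu$.

For such a box, $\langle\xi\rangle\sim n_\nu$ on $C_\nu$. Let $N=\max n_\nu$, and choose an index $e$ with $n_e=\min n_\nu$. The box is admissible and its parent is not, so $n_e\sim L$. Any two of $\xi_1,\xi_2,\xi_1+\xi_2,\xi_1-\xi_2$ determine the others linearly, so $n_\nu\sim N$ for $\nu\ne e$. In particular,
$$\frac{n_l}{n_jn_k}=\frac{n_l^2\,n_4}{n_1n_2n_3n_4}\lesssim\frac{n_4}{LN}.\tag{7}$$

**Step 2: one box.** We claim that $\iint g_1g_2\overline{g_3}$ is a sum of at most seven terms $\iint h_1h_2\overline{h_3}$ such that, with norms on $\mathbb R\times\mathbb T^6$,
$$\|h_\nu\|_p\lesssim\|g_\nu\|_p\ \text{ for all }\nu,p,\qquad\|h_\nu\|_2\lesssim n_4^{-1}\|g_\nu\|_{Y^0}\ \text{ for some }\nu.\tag{8}$$
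If $d_4<100L$, then $L=1$ and $n_4\sim1$, and we take $h_\nu=g_\nu$.

Otherwise let $b=d_4^2/100$ and choose $\eta_\nu\in C_\nu$. Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $\Pi_\nu$ be the space-time multiplier with symbol $\chi(\lambda_\nu/b)$, where
$$\lambda_\nu(\tau,\xi)=\tau+\kappa_\nu\big(|\xi|^2-|\xi-\eta_\nu|^2\big).$$
Since $\lambda_\nu$ is affine, $\Pi_\nu$ is convolution with a measure of total variation $O(1)$. It is therefore uniformly bounded on every $L^p$.

For $\xi\in C_\nu$, $\lambda_\nu$ differs from $\tau+\kappa_\nu|\xi|^2$ by at most $12L^2\le b/2$. So (F4) gives $\|(1-\Pi_\nu)g_\nu\|_2\lesssim n_4^{-1}\|g_\nu\|_{Y^0}$. Also, $\Pi_\nu g_\nu$ has frequencies in $\big|\tau+\kappa_\nu|\xi|^2\big|\le3b$. On the box,
$$(\tau_1+|\xi_1|^2)+(\tau_2+|\xi_2|^2)-\big(\tau_1+\tau_2+\tfrac12|\xi_1+\xi_2|^2\big)=\tfrac12|\xi_1-\xi_2|^2\ge50b .$$
Hence $\iint\Pi_1g_1\,\Pi_2g_2\,\overline{\Pi_3g_3}=0$. Expanding $g_\nu=\Pi_\nu g_\nu+(1-\Pi_\nu)g_\nu$ proves the claim.

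Write $a_j=\|g_j\|_{Y^1}$, $a_k=\|g_k\|_{Y^1}$, $a_l=\|g_l\|_{Y^{-1}}$ and $\beta=\|f_j\|_Z$. Hölder's inequality with exponents $(2,\frac72,\frac72)$, together with (5), (7) and (8), gives
$$\|h_1h_2h_3\|_{14/15}\lesssim\frac{L^{10/7}}{n_4}\,\frac{n_l}{n_jn_k}\,a_ja_ka_l\lesssim L^{3/7}N^{-1}a_ja_ka_l .$$
The cube $C_j$ meets $O(1)$ dyadic annuli, and its Dirichlet kernel has $L^{3/2}$ norm $O(L^2)$. Hence $\|g_j\|_\infty\lesssim L^2\beta$. Using (5) for the other two factors, and $n_l/n_k\le N/L$, we get
$$\|h_1h_2h_3\|_\infty\lesssim L^7N\beta\,a_ka_l .$$
Since $\|G\|_1\le\|G\|_{14/15}^{14/15}\|G\|_\infty^{1/15}$, we conclude that
$$\Big|\iint g_1g_2\overline{g_3}\Big|\lesssim(L/N)^{13/15}\beta^{1/15}a_j^{14/15}a_ka_l.\tag{9}$$

**Step 3: summation.** Normalize $\|f_j\|_{Y^1}=\|f_k\|_{Y^1}=\|f_l\|_{Y^{-1}}=1$, so that $a_\nu\le1$. Consider the boxes with a given index $e$ and with $D\le N/L<2D$, where $D\ge1$ is dyadic.

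A point $\xi\in C_\nu$ determines $L$ and $N$ up to constants. If $\nu\ne e$, the conditions $\xi\in C_\nu$ and $n_e\sim L$ confine the box to a set of diameter $O(L)$. So only $O(1)$ boxes have $\xi\in C_\nu$. If $\nu=e$, the box is confined to a set of $O(L^6N^6)$ lattice points, so there are $O(D^6)$ such boxes. Therefore
$$\sum a_\nu^2\lesssim1\quad(\nu\ne e),\qquad\sum a_e^{30}\le\sum a_e^2\lesssim D^6\quad(\text{if }e\le3).$$
Apply Hölder's inequality to $\sum a_j^{14/15}a_ka_l$. If $e\notin\{k,l\}$, use exponents $(\infty,2,2)$. Otherwise put $a_j^{14/15}$ in $\ell^{15/7}$, $a_e$ in $\ell^{30}$, and the remaining factor in $\ell^2$. In both cases the sum is $O(D^{1/5})$.

By (9), these boxes contribute $O(D^{-2/3}\beta^{1/15})$. Summing over $D$ and $e$ finishes the proof. ∎

Let $B(u,v)=\big(\frac12(u_2\overline{v_1}+v_2\overline{u_1}),\,u_1v_1\big)$. Then $F(u)=B(u,u)$ and $F(u)-F(v)=B(u+v,u-v)$. Each term of $\int_I\langle B(u,v),h\rangle\,dt$ is a constant times an integral as in Proposition 5, or the conjugate of one. Frequency truncations converge in $X^1(I)$. So for $|I|\le1$, (F2) gives
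$$\|\mathcal IB(u,v)\|_{X^1}\lesssim\|u\|_Z^{1/15}\|u\|_{X^1}^{14/15}\|v\|_{X^1}\lesssim\|u\|_{X^1}\|v\|_{X^1},\tag{10}$$
with all norms taken on $I$.

Bernstein's inequality gives $\|P_{\le N}u\|_\infty+\|\nabla P_{\le N}u\|_6\lesssim N^2\|u\|_{H^1}$. With $H^1\subset L^3$ and (F2), this yields
$$\|\mathcal IB(P_{\le N}u,v)\|_{X^1}\lesssim|I|N^2\|u\|_{X^1}\|v\|_{X^1}.\tag{11}$$

**Proposition 6.** *Solutions are determined by their initial data and conserve $M$ and $E$. For each $\rho\ge1$ there is $\varepsilon\in(0,1)$ such that the following hold for every dyadic $N$.*

(a) *If $\|\phi\|_{H^1}\le\rho$ and $\|P_{>N}\phi\|_{H^1}\le\varepsilon$, there is a solution on $I=[0,\varepsilon^2N^{-2}]$ with $u(0)=\phi$ and $\|u\|_{X^1(I)}\le2\rho$.*

(b) *Let $u$ be a solution on a compact interval $I$ with $|I|\le\varepsilon N^{-2}$. Suppose that $\|u(t)\|_{H^1}\le\rho$ and $\|P_Ku(t)\|_3\le\varepsilon$ for all $t\in I$ and all dyadic $K>N$. Then $\|u\|_{X^1(I)}\le2\rho$.*

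*Proof.* (a) On the ball $\|u-e^{itA}\phi\|_{X^1}\le\varepsilon$ we have $\|u\|_{X^1}\le2\rho$ and $\|P_{>N}u\|_{X^1}\le2\varepsilon$. Write $F(u)=F(P_{>N}u)+B(P_{\le N}u,u+P_{>N}u)$. For $u,v$ in the ball, (10) and (11) give
$$\|\mathcal IF(u)\|_{X^1}\lesssim\varepsilon^2\rho^2,\qquad\|\mathcal IB(u+v,u-v)\|_{X^1}\lesssim(\varepsilon+\varepsilon^2\rho)\|u-v\|_{X^1}.$$
So the Duhamel map is a contraction of the ball when $\varepsilon$ is small.

*Uniqueness.* Let $u,v$ be solutions on $I$ with the same initial value. Choose $N$ so that $\|P_{>N}(u+v)\|_{X^1(I)}$ is small, and divide $I$ into sufficiently short intervals. On each interval in turn, (10) and (11) give $\|u-v\|_{X^1}\le\frac12\|u-v\|_{X^1}$.

(b) For an interval $J\subset I$, let $x(J)=\|u\|_{X^1(J)}$. Since $\|P_{>N}u\|_Z\lesssim\varepsilon$, (10) and (11) give
$$x(J)\le\rho+C\varepsilon\,x(J)^2+C\varepsilon^{1/15}x(J)^{29/15}.$$
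For small $\varepsilon$, the bound $x(J)\le4\rho$ thus implies $x(J)\le2\rho$. By subadditivity, if $x\le2\rho$ on both halves of $J$, then $x(J)\le2\rho$. Since $u(I)$ is compact in $H^1$, part (a) and uniqueness give $x(J)\le2\rho$ for all sufficiently short $J$. Hence $x(I)\le2\rho$.

*Conservation.* Since $u\in C_tH^1\cap C^1_tH^{-1}$, direct differentiation shows that $M$ is constant. For the energy, let $|I|\le1$ and let $S_n$ be the sharp projection onto $[-n,n]^6$. Put $u^n=S_nu$ and $r^n=S_nF(u)-F(u^n)$, so that $\partial_tu^n=i(Au^n+F(u^n)+r^n)$. With $\langle f,g\rangle_*=2\langle f_1,g_1\rangle+\langle f_2,g_2\rangle$, we have
$$\frac d{dt}E(u^n)=-\operatorname{Re}\langle Au^n+F(u^n),\partial_tu^n\rangle_*=-\operatorname{Re}\langle Au^n+F(u^n),\,ir^n\rangle_* .$$
Integrate in time and use $u^n\to u$ in $X^1(I)$. By (6), $F(u^n)$ is bounded in $L^2_{t,x}$ and $r^n\to0$ there. In the pairing with $Au^n$, we may replace $r^n$ by $B(u+u^n,u-u^n)$. That term tends to zero by Proposition 5, since $Au^n$ is bounded in $Y^{-1}$. So $E(u)$ is constant. ∎

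## 4. Proof of Theorem 2

Choose $\rho\ge1$ with $\|u(t)\|_{H^1}\le\rho$ on $[0,T)$, and take $\varepsilon$ from Proposition 6.

**Step 1: choice of scale.** Let $N(t)$ be the least dyadic $N\ge1$ such that $\|P_Ku(t)\|_3\le\varepsilon$ for all $K>N$. Since $u$ is continuous in $H^1$, $N(t)$ is bounded on compact subsets of $[0,T)$.

Suppose that $N(t)$ were bounded on all of $[0,T)$. For some $t_0<T$, Proposition 6(b) would give $\|u\|_{X^1([t_0,t])}\le2\rho$ for all $t\in(t_0,T)$. By (F1), $e^{-itA}u(t)$ would have finite $2$-variation, and hence a limit in $H^1$ as $t\to T$. Proposition 6(a) would then give a uniform existence time for the data $u(t)$, $t<T$. This contradicts maximality.

We can therefore choose $t_n\to T$ with
$$N_n:=N(t_n)=\max_{0\le t\le t_n}N(t)\longrightarrow\infty .$$
For large $n$, the minimality of $N(t_n)$ gives
$$\varepsilon^3<\|P_{N_n}u(t_n)\|_3^3\lesssim\rho^2N_n^{-2}\|P_{N_n}u(t_n)\|_\infty .$$
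Let $x_n$ be a point where this supremum is attained, and define $v_n$ as in the theorem. For a fixed Schwartz function $\varphi$, determined by the Littlewood–Paley kernel, we obtain
$$\Big|\int_{\mathbb R^6}v_n(0,y)\varphi(y)\,dy\Big|=N_n^{-2}|P_{N_n}u(t_n,x_n)|\gtrsim\varepsilon^3\rho^{-2}.\tag{12}$$

**Step 2: the limit.** The function $v_n$ is a spatially periodic solution of (1) on $[-N_n^2t_n,0]\times\mathbb R^6$. Let $\Omega_n$ be any period cube, and let $J\subset[-N_n^2t_n,0]$ be an interval of length at most $\varepsilon$. Scaling, Proposition 6(b) and (6) give
$$\|\nabla v_n(s)\|_{L^2(\Omega_n)}+\|v_n(s)\|_{L^3(\Omega_n)}+\|v_n\|_{L^4(J\times\Omega_n)}\lesssim\rho.\tag{13}$$
By the equation, $\partial_sv_n$ is bounded in $L^\infty_sH^{-1}_{\rm loc}$. By the Rellich and Arzelà–Ascoli theorems, a subsequence converges in $C_{\rm loc}((-\infty,0];L^2_{\rm loc})$ to some $v$.

Since $F$ is quadratic, $v$ solves (1) in distributions. It satisfies (13) on $\mathbb R^6$ by lower semicontinuity. The functions $v_n(s)$ are uniformly bounded in $L^3$ on all unit cubes, so $v_n(s)\to v(s)$ as tempered distributions for each $s$. In particular, (12) gives $v(0)\ne0$.

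**Step 3: no incoming radiation.** Fix a component $\nu\in\{1,2\}$, with dispersion coefficient $\kappa$. Fix also a spatial partial derivative $\partial$ and a point $z\in\mathbb R^6$. Set
$$g_n(t,x)=w_{N_n}\big(\kappa(t-t_n),\,x-x_n-z/N_n\big),\qquad\Theta_n(t)=\int_{\mathbb T^6}\partial u_\nu(t)\,\overline{g_n(t)}\,dx .$$
Since $(i\partial_t+\kappa\Delta)g_n=0$,
$$|\Theta_n'(t)|=\Big|\int\partial\big(F_\nu(u)\big)\,\overline{g_n}\,dx\Big|\lesssim\|\nabla u\|_2\|u\,g_n\|_2\le\rho^2\,m_{N_n}(\kappa(t-t_n)).$$
Fix $s<0$ and $0<\delta<T$. For large $n$, Lemma 3(b) gives
$$\big|\Theta_n(t_n+N_n^{-2}s)-\Theta_n(T-\delta)\big|\lesssim\rho^2\big(|s|^{-1}+\delta\big).\tag{14}$$

The functions $g_n(T-\delta)$ are bounded in $L^2$ and have Fourier coefficients $O(N_n^{-3})$. They therefore tend weakly to zero. Since $\partial u_\nu(T-\delta)$ is a fixed $L^2$ function, $\Theta_n(T-\delta)\to0$.

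For the other term, let $G(y)=\int_{\mathbb R^6}e^{-|\eta|^2+iy\cdot\eta}\,d\eta$ and $G_z=G(\cdot-z)$. By Poisson summation, $w_N(t,x)$ is the periodization of $N^3(e^{iN^2t\Delta}G)(Nx)$. Unfolding and rescaling the integral gives
$$\Theta_n(t_n+N_n^{-2}s)=\int_{\mathbb R^6}\partial (v_n)_\nu(s)\,\overline{e^{i\kappa s\Delta}G_z}\,dy\longrightarrow\big\langle e^{-i\kappa s\Delta}\partial v_\nu(s),G_z\big\rangle .$$
Letting $n\to\infty$ and then $\delta\to0$ in (14), we obtain
$$\big|\big\langle e^{-i\kappa s\Delta}\partial v_\nu(s),G_z\big\rangle\big|\lesssim\rho^2|s|^{-1}.$$
The translates $G_z$ span a dense subspace of $L^2(\mathbb R^6)$, because $\hat G$ has no zeros. Since $v$ is bounded in $\dot H^1$, it follows that $e^{-isA}v(s)\rightharpoonup0$ as $s\to-\infty$. ∎

## 5. Proof of Theorem 1

**Step 1: energy trapping.** Put $H_c=H+c_0M$ and $E_c=E+c_0M$. For $f\in H^1(\mathbb T^6;\mathbb C^2)$, let $\alpha_\nu=\|\nabla f_\nu\|_2^2+c_0\|f_\nu\|_2^2$. Then $\alpha_1+\alpha_2/4\le H_c(f)$. By (2) and the arithmetic–geometric mean inequality,
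$$\Big|\int\overline{f_2}f_1^2\Big|\le C_6^3\,\alpha_1\alpha_2^{1/2}\le4C_6^3\Big(\frac{H_c(f)}3\Big)^{3/2}=\frac23H_c(f)\Big(\frac{H_c(f)}{H(W)}\Big)^{1/2}.$$
Hence
$$H_c(f)\le H(W)\quad\Longrightarrow\quad H_c(f)\le3E_c(f).\tag{15}$$
The same argument proves (15) on $\mathbb R^6$, with $H,E$ in place of $H_c,E_c$.

Let $u$ be the maximal forward solution given by Proposition 6, with lifespan $[0,T)$. The quantity $E_c$ is conserved and $3E_c(u_0)<H(W)$. So (15) and continuity give
$$H_c(u(t))\le3E_c(u_0)<H(W),\qquad0\le t<T.\tag{16}$$
In particular, $u$ is bounded in $H^1$. Suppose that $T<\infty$. Take $v$ from Theorem 2 and put $\phi=v(0)\ne0$.

**Step 2: the limit is below the threshold.** By (16) and lower semicontinuity, $H(\phi)<H(W)$.

For the energy we use a Brezis–Lieb type splitting. Take $\psi\in C_c^\infty(\mathbb R^6;\mathbb C^2)$ with $H(\phi-\psi)<H(\phi)$. Put $f_n=u(t_n)$ and $\psi_n=N_n^2\psi(N_n(\cdot-x_n))$, regarded as a function on $\mathbb T^6$ for large $n$. Then $\|\psi_n\|_2\to0$, and
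$$H_c(f_n)-H_c(f_n-\psi_n)\to H(\phi)-H(\phi-\psi),$$
$$E_c(f_n)-E_c(f_n-\psi_n)\to E(\phi)-E(\phi-\psi).$$
Indeed, the mass differences tend to zero. After rescaling and integrating by parts, every other term has degree at most two in $v_n(0)$ and its conjugate, with a fixed test function as coefficient. So convergence in $L^2_{\rm loc}$ suffices.

The first limit is positive, so $H_c(f_n-\psi_n)<H(W)$ for large $n$. By (15), $E_c(f_n-\psi_n)\ge0$. The second limit now gives $E(\phi)-E(\phi-\psi)\le E_c(u_0)$. Letting $\psi\to\phi$ in $\dot H^1$, we obtain $E(\phi)\le E_c(u_0)<E(W)$.

**Step 3: the limit scatters.** Let $\tilde v$ be the solution from Theorem A with $\tilde v(0)=\phi$. The difference $d=v-\tilde v$ satisfies $d(0)=0$ and
$$(i\partial_s+A)d=-B(v+\tilde v,d).$$
The right side lies in $L^2(J\times\mathbb R^6)$ for each bounded interval $J\subset(-\infty,0]$. Testing against free Schwartz waves shows that $d$ is given by Duhamel's formula. The Euclidean Strichartz estimates [KT] then give $d\in L^{8/3}(J\times\mathbb R^6)$. If $d$ vanishes at the right endpoint of $J$, they also give, on $J\times\mathbb R^6$,
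$$\|d\|_{8/3}\lesssim\|B(v+\tilde v,d)\|_{8/5}\lesssim\|v+\tilde v\|_4\|d\|_{8/3}.$$
Apply this on consecutive intervals where $\|v+\tilde v\|_4$ is small. It follows that $v=\tilde v$ on $(-\infty,0]$.

**Step 4: contradiction.** As $s\to-\infty$, $e^{-isA}v(s)$ converges strongly by Theorem A, and weakly to zero by Theorem 2. Thus $\|v(s)\|_{\dot H^1}\to0$. Conservation of energy gives $E(\phi)=0$. But the Euclidean form of (15) gives $E(\phi)\ge\frac13H(\phi)>0$.

Hence $T=\infty$. The symmetry $u(t)\mapsto\overline{u(-t)}$ handles negative times. Uniqueness and membership in $C(\mathbb R;H^1)\cap X^1_{\rm loc}(\mathbb R)$ follow from Proposition 6. ∎

## References

[B] J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I*, Geom. Funct. Anal. 3 (1993).

[BD] J. Bourgain and C. Demeter, *The proof of the $\ell^2$ decoupling conjecture*, Ann. of Math. 182 (2015).

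[CW] M. Chen and H. Wang, *Global well-posedness for the energy-critical focusing NLS on $\mathbb T^3$*, arXiv:2611.07740.

[GMXZ] C. Gao, F. Meng, C. Xu and J. Zheng, *Scattering theory for quadratic nonlinear Schrödinger system in dimension six*, J. Math. Anal. Appl. 541 (2025). Theorem numbering follows arXiv:2107.05299.

[HHK] M. Hadac, S. Herr and H. Koch, *Well-posedness and scattering for the KP-II equation in a critical space*, Ann. Inst. H. Poincaré C 26 (2009); erratum, 27 (2010).

[HTT] S. Herr, D. Tataru and N. Tzvetkov, *Global well-posedness of the energy-critical nonlinear Schrödinger equation with small initial data in $H^1(\mathbb T^3)$*, Duke Math. J. 159 (2011).

[HV] E. Hebey and M. Vaugon, *The best constant problem in the Sobolev embedding theorem for complete Riemannian manifolds*, Duke Math. J. 79 (1995).

[IP] A. Ionescu and B. Pausader, *The energy-critical defocusing NLS on $\mathbb T^3$*, Duke Math. J. 161 (2012).

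[K] B. Kwak, *Global well-posedness of the energy-critical nonlinear Schrödinger equations on $\mathbb T^d$*, arXiv:2411.18163.

[KNSS] G. Koch, N. Nadirashvili, G. Seregin and V. Šverák, *Liouville theorems for the Navier–Stokes equations and applications*, Acta Math. 203 (2009).

[KT] M. Keel and T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998).

[KV] R. Killip and M. Vişan, *The focusing energy-critical nonlinear Schrödinger equation in dimensions five and higher*, Amer. J. Math. 132 (2010).

[SXZ] Y. Song, Y. Xue and R. Zhang, *The quadratic Schrödinger system on $\mathbb T^6$*, arXiv:2610.07821.

[T] T. Tao, *A (concentration-)compact attractor for high-dimensional non-linear Schrödinger equations*, Dyn. Partial Differ. Equ. 4 (2007).

[TVV] T. Tao, A. Vargas and L. Vega, *A bilinear approach to the restriction and Kakeya conjectures*, J. Amer. Math. Soc. 11 (1998).

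[Y] H. Yue, *Global well-posedness for the energy-critical focusing nonlinear Schrödinger equation on $\mathbb T^4$*, J. Differential Equations 280 (2021).
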